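\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ulthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ulrem}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\frh}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\eu}{\mathbf{eu}}

\title[The Jantzen conjecture for Cherednik algebras at $\hbar=0$]{The Jantzen Conjecture for Rational Cherednik Algebras \\ at the Classical Limit}
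\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For generic parameters, the graded characters of the simple modules of restricted rational Cherednik algebras were expressed through Macdonald polynomials by Gordon for symmetric groups, and by Mathi\"a and Thiel for wreath products. We study all complex reflection groups at all real parameters. Quantization equips each Verma module with a Jantzen filtration. We prove that its layers are semisimple, that it is the radical filtration, and that its multiplicities invert the Poincar\'e polynomials of the $\Ext$ groups between Verma modules and simple modules. These polynomials have a $q,t$-refinement, which satisfies an identity of Kazhdan--Lusztig type determined by the character table.
\end{abstract}

\section*{Introduction}

Jantzen \cite{Jan} filtered a Verma module of a semisimple Lie algebra by the order of vanishing of its contravariant form under a deformation. Beilinson and Bernstein \cite{BB} proved that the layers of this filtration are semisimple, that it is the radical filtration, and that its multiplicities are coefficients of Kazhdan--Lusztig polynomials. These assertions are commonly referred to as the Jantzen conjecture.

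Etingof and Ginzburg \cite{EG} attached to a complex reflection group $W$ the rational Cherednik algebra $\sH_{\hbar,c}$. We write $\hbar$ for their parameter $t$. At $\hbar=0$ the graded simple modules $L(\lambda)$, $\lambda\in\Irr(W)$, are the simple modules of the finite-dimensional \emph{restricted} algebra. Gordon \cite{Gor} showed that for $W=\mathfrak S_n$ and $c\ne0$ their graded characters are the Kostka--Macdonald coefficients at $q=t$. Mathi\"a and Thiel \cite{MT} extended this to $C_\ell\wr\mathfrak S_n$ at generic $c$, and asked what happens for other groups and for special parameters. Both results rest on the fact that a Verma module then has only one composition factor up to shift. In general it has several. The graded modules of the restricted algebra form a highest weight category \cite{BT}, and small cases have been computed by machine \cite{Thi}, so it is natural to look for a Kazhdan--Lusztig theory.

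At $\hbar=0$ a deformation of $c$ never makes the Verma module $\Delta(\lambda)$ simple, but a deformation of $\hbar$ does. This gives a Jantzen filtration
\[
\Delta(\lambda)=\Delta^0\supseteq\Delta^1\supseteq\cdots
\]
with first layer $L(\lambda)$. We will put a canonical bigrading on each layer, which refines the grading. With it we define two matrices indexed by $\Irr(W)$. The matrix $\sQ(u)=\sQ(q,t;u)$ records the multiplicities of $L(\mu)$ in the layers of $\Delta(\lambda)$, where $u$ counts the layer. The matrix $\sP(u)=\sP(q,t;u)$ records the groups $\Ext^i(\Delta(\mu),L(\lambda))$, weighted by $(-u)^i$. Finally, let
\begin{equation}\label{eq:Omega}
\Omega_{\mu\lambda}=\frac1{|W|}\sum_{w\in W}\frac{\det(1-qw|\frh^*)}{\det(1-tw|\frh^*)}\,\chi_\lambda(w)\overline{\chi_\mu(w)},
\end{equation}
and let $R$ be the block diagonal factor in the Gauss decomposition of $\Omega$ with respect to the $c$-function (Section \ref{sec:tri}). Our main result (Theorem \ref{thm:main}) is the following.

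\begin{ulthm}
Let $W$ be a complex reflection group, let $c$ be a real parameter, and let $\hbar=0$.
\begin{enumerate}
\item The Jantzen layers of $\Delta(\lambda)$ are semisimple of finite length, and the Jantzen filtration is the radical filtration.
\item We have $\sQ(u)=\sP(u)^{-1}$.
\item We have $\sP(q)\,\sP(t)^{-1}=R$.
\end{enumerate}
\end{ulthm}

Setting $q=t=u$ in $\sP$ and $\sQ$ gives the graded characters of the simple modules and the graded decomposition matrix of the restricted algebra. For $W=\mathfrak S_n$, the entries of $R$ are the norms of the Macdonald polynomials. Their hook formula survives for every $W$ and $c$, in the form of a factorization of $\det\sP$ into cyclotomic polynomials (Corollary \ref{cor:hook}). If $W$ has a single class of reflections, as in types $E_6,E_7,E_8$ and $H_4$, then every parameter is a scalar multiple of a real one, so the theorem covers all parameters.

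The theorem falls short of a complete answer to the question in \cite{MT}. Identity (3) sees $\sP$ only at $u=q$ and $u=t$. It gives an algorithm for the characters when $\sP$ depends on $q,t$ only through $qt$ (Corollary \ref{cor:alg}). This condition can fail, and we do not obtain an algorithm from the character table in general. We also do not treat parameters that are not multiples of real ones.

\begin{ulrem}
The proof uses only linear algebra, but it is modelled on Hodge theory. The Laplacian of Lemma \ref{lem:lap} goes back to Dunkl and Opdam \cite{DO}; see also \cite{Ciu}. Splitting a differential into two pieces that satisfy K\"ahler identities is the mechanism of \cite{Sim}. The idea that contravariant forms should alternate in sign along a Hodge filtration is due to Schmid and Vilonen \cite{SV}. Davis and Vilonen \cite{DV} related such signs to Jantzen filtrations for real groups, and Williamson \cite{Wil} gave an algebraic Hodge-theoretic approach to the Jantzen conjecture for Lie algebras. Theorem \ref{thm:limit} plays the role of Schmid's norm estimates \cite{Sch}. The Gauss decomposition of $\Omega$ is a two-parameter form of the Lusztig--Shoji algorithm \cite{Sho}. For earlier work at $\hbar=0$, see \cite{Gri} on a second grading for $\mathfrak S_n$, and \cite{Bel} on endomorphisms and extensions of Verma modules.
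\end{ulrem}

\section{Review of rational Cherednik algebras}

\subsection{Verma modules}

Let $W$ be a complex reflection group acting on $\frh$, with set of reflections $\mathcal S$. Fix an invariant inner product, an orthonormal basis $y_1,\dots,y_n$ of $\frh$, and the dual basis $x_1,\dots,x_n$ of $\frh^*$. Let $c\colon\mathcal S\to\C$ be invariant under conjugation. Throughout, $c$ is \emph{real}, meaning that $c(s^{-1})=\overline{c(s)}$. The central element $\sum_s c(s)s$ then acts on $\lambda\in\Irr(W)$ by a real number $c_\lambda$.

We work over $\K=\K_0(\sqrt{-1})$, where $\K_0\supseteq\R$ is an ordered field, and take $\hbar\in\K_0$. The algebra $\sH_{\hbar,c}$ is the quotient of $T(\frh\oplus\frh^*)\rtimes W$ by
\begin{equation}\label{eq:rel}
[x,x']=[y,y']=0,\qquad [y,x]=\hbar\langle y,x\rangle+\sum_{s\in\mathcal S}c(s)\langle y,x-sx\rangle s
\end{equation}
for $x,x'\in\frh^*$ and $y,y'\in\frh$. Up to the normalization of $c$, this is the algebra of \cite{EG}. It is graded by $\deg x=1$, $\deg y=-1$ and $\deg W=0$.

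By the PBW theorem \cite[Thm. 1.3]{EG}, the Verma module $\Delta(\lambda)$ is $\K[\frh]\otimes\lambda$, with $\lambda$ in degree $0$ and $\frh\cdot\lambda=0$. A Hermitian form on a graded module is \emph{contravariant} if it is $W$-invariant, distinct degrees are orthogonal, and $y_k$ is adjoint to $x_k$. The inner product of $\lambda$ extends uniquely to a contravariant form $B$ on $\Delta(\lambda)$. The quotient by its radical is the unique graded simple quotient $L(\lambda)$.

The Euler element $\eu=\sum_kx_ky_k+\sum_sc(s)s$ satisfies $[\eu,x]=\hbar x$. It therefore acts on $\Delta(\lambda)_d$ by $c_\lambda+\hbar d$.

For $\hbar=0$ and $\K=\C$, the rings $\C[\frh]^W$ and $\C[\frh^*]^W$ are central. The $L(\lambda)$ are then finite-dimensional and are the simple modules of the restricted algebra \cite{Gor}. The baby Verma module is $M(\lambda)=\Delta(\lambda)/\C[\frh]^W_+\Delta(\lambda)$.

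\subsection{The Koszul complex}

For a graded module $M$ put $C_i(M)=M\otimes\bigwedge^i\frh^*$ and
\[
\partial=\sum_kx_k\otimes\iota_k,\qquad \delta=\sum_ky_k\otimes\epsilon_k.
\]
Here $\epsilon_k$ is exterior multiplication by $x_k$ and $\iota_k$ is its adjoint. Both maps square to zero and commute with $W$. They preserve the \emph{total degree}, which is $e+i$ on $M_e\otimes\bigwedge^i\frh^*$. They are adjoint for any contravariant form on $M$.

We write $H_i(M)$ for the homology of $\partial$. The complex of $\Delta(\lambda)$ is exact in positive total degree, because $\Delta(\lambda)$ is free over $\K[\frh]$. By adjunction, $\Ext^i(\Delta(\mu),M)=\Hom_W(\mu,H^i(C(M),\delta))$.

\begin{lem}\label{lem:lap}
Suppose that $\eu$ acts on $M_e$ by $\gamma+\hbar e$ for all $e$. On the $\mu$-isotypic part of $C(M)$ of total degree $d$, we have
\[
\partial\delta+\delta\partial=\hbar d+\gamma-c_\mu.
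\]
\end{lem}

\begin{proof}
The left side is $\sum_kx_ky_k\otimes1+\sum_{k,l}[y_k,x_l]\otimes\epsilon_k\iota_l$. Since $1-s$ has rank one on $\frh^*$, the derivation that it induces on $\bigwedge\frh^*$ is again $1-s$. By \eqref{eq:rel}, the second sum acts on $C_i(M)$ as $\hbar i+\sum_sc(s)(s\otimes1-s\otimes s)$. The total is $\eu\otimes1+\hbar i-\sum_sc(s)\,s\otimes s$.
\end{proof}

\subsection{The Jantzen filtration}\label{sec:jantzen}

Let $A=\C[[\hbar]]$ and $F=\C((\hbar))$, with $\bar\hbar=\hbar$. Let $V_A$ be a free $A$-module of finite rank with a Hermitian form $B$ that is nondegenerate over $F$. Put
\[
V^j=\{v\in V_A\mid B(v,V_A)\subseteq\hbar^jA\}.
\]
This applies to each graded piece of the Verma module $\Delta_A$ over $A$. Indeed, by Lemma \ref{lem:lap} no nonzero vector of positive degree is killed by $\frh$, so $B$ is nondegenerate over $F$. The images $\Delta^j$ of the $\Delta_A^j$ modulo $\hbar$ form the \emph{Jantzen filtration} of $\Delta(\lambda)$ at $\hbar=0$. Its layers are $\gr^j\Delta=\Delta^j/\Delta^{j+1}$.

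It is convenient to gather all layers in one lattice. Let $\sigma^2=\hbar$, $O=\C[[\sigma]]$ and $K=\C((\sigma))$. Choose an orthogonal basis $v_k$ of $V_A$ with $B(v_k,v_k)=\pm\hbar^{j_k}$, and put $e_k=\sigma^{-j_k}v_k$. The \emph{Jantzen lattice} is
\[
\Lambda(V)=\sum_j\sigma^{-j}OV^j=\bigoplus_kOe_k.
\]
Its reduction $\bar\Lambda$ modulo $\sigma$ is graded. The piece $\bar\Lambda^j$ is the image of $\sigma^{-j}V^j$, and it is spanned by the $e_k$ with $j_k=j$. For $V_A=\Delta_A$ we get $\bar\Lambda^j=\gr^j\Delta$ as $\sH_{0,c}$-modules.

Let $f\colon V_A\to V'_A$ be a map with an adjoint over $A$. It preserves the filtrations, so its matrix entry from $e_k$ to $e'_l$ lies in $\sigma^{|j_k-j'_l|}A$. In these bases we therefore have
\begin{equation}\label{eq:first}
f\equiv f_0+\sigma(f_++f_-)\pmod{\sigma^2},
\end{equation}
where $f_0,f_+,f_-$ are constant matrices that change $j$ by $0,1,-1$. The matrix $f_+$ is the part of $f$ modulo $\hbar$ that maps each layer to the next.

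The involution of $F$ has two extensions to $K$, given by $\bar\sigma=\pm\sigma$. Their fixed fields are $\R((\sigma))$ and $\R((\sqrt{-1}\sigma))$. We order these by declaring the generator positive, so that $\hbar>0$ in the first and $\hbar<0$ in the second. Write $B^\pm$ for the two extensions of $B$. The lattice $\Lambda(V)$ is self-dual for both, and
\begin{equation}\label{eq:signs}
\bar B^-=(-1)^j\bar B^+\quad\text{on }\bar\Lambda^j.
\end{equation}

\begin{lem}\label{lem:recog}
Let $\Lambda'\supseteq V_O$ be a lattice that is self-dual for $B^+$ or for $B^-$. Let $G_j\subseteq\Lambda'/\sigma\Lambda'$ be the image of $\Lambda'\cap\sigma^{-j}V_O$. If every $G_j$ is nondegenerate for the reduced form, then $\Lambda'=\Lambda(V)$ and $\bar\Lambda^j=G_j\cap G_{j-1}^\perp$.
\end{lem}

\begin{proof}
By the elementary divisor theorem, $\Lambda'=\bigoplus_kU_k$ with $V_O=\bigoplus_k\sigma^kU_k$. Then $G_j=\bigoplus_{k\le j}\bar U_k$. By nondegeneracy, we can make the $U_k$ orthogonal by adding to the vectors of $U_k$ vectors of $U_{k'}$ with $k'<k$. This preserves both decompositions. The dual lattice of $V_O$ is now $V_O^\vee=\bigoplus_k\sigma^{-k}U_k$. Hence
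\[
\sigma^{-j}OV^j=\sigma^{-j}(V_O\cap\sigma^{2j}V_O^\vee)=\bigoplus_k\sigma^{|k-j|}U_k,
\]
which gives both claims.
\end{proof}

\section{Hodge decompositions}

\subsection{K\"ahler complexes}

A \emph{polarized space} is a finite-dimensional $\K$-space with a Hermitian form $B$ and an orthogonal grading $V=\bigoplus_pV^p$, such that $(-1)^pB$ is positive definite on $V^p$. These positive forms add up to an inner product $(\,,)$. Adjoints $f^*$ and orthogonal complements of graded subspaces refer to this inner product.

\begin{defn}
A \emph{K\"ahler complex with constant $\ell\in\K_0$} is a finite complex of polarized spaces $\cdots\to C_1\to C_0\to0$ with two properties. The differential is $\partial=\partial'+\partial''$, where $\partial'$ and $\partial''$ raise $p$ by $0$ and $1$. Its $B$-adjoint $\delta=\partial'^*-\partial''^*$ satisfies $\partial\delta+\delta\partial=\ell$.
\end{defn}

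Write $\{f,g\}=fg+gf$. Put $\square'=\{\partial',\partial'^*\}$, $\square''=\{\partial'',\partial''^*\}$ and $\square=\square'+\square''$. The homogeneous components of the equations $\partial^2=0$ and $\{\partial,\delta\}=\ell$ are
\begin{equation}\label{eq:K}
\partial'^2=\partial''^2=\{\partial',\partial''\}=0,\quad
\{\partial',\partial''^*\}=\{\partial'',\partial'^*\}=0,\quad
\square'-\square''=\ell.
\end{equation}

\begin{lem}\label{lem:harm}
In a K\"ahler complex, $\square$ commutes with $\partial'$, $\partial''$ and their adjoints. These four operators vanish on the harmonic space $\cH=\ker\square$, and $\cH=0$ if $\ell\neq0$. On $\cH^\perp$, the differentials $\partial$ and $\delta$ are exact, $\partial'$ is exact if $\ell\ge0$, and $\partial''$ is exact if $\ell\le0$.
\end{lem}

\begin{proof}
By \eqref{eq:K} we have $\square=2\square'-\ell=2\square''+\ell$, which gives the commutation. The statements on $\cH$ follow because $\square'$ and $\square''$ are positive semidefinite. For exactness, use $\{\partial,\partial^*\}=\{\delta,\delta^*\}=\square$ together with $2\square'=\square+\ell$ and $2\square''=\square-\ell$.
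\end{proof}

The next lemma says that the last term of a K\"ahler complex can be built from the other terms. It drives all our inductions.

\begin{lem}\label{lem:ext}
Let $(C,\partial)$ be a complex of nondegenerate Hermitian spaces with $\{\partial,\delta\}=\ell$, where $\delta$ is the adjoint of $\partial$. Suppose that $C_i$ is polarized for $i\ge1$, and that $\partial=\partial'+\partial''$ as above on $C_i$ for $i\ge2$. Let $Z\subseteq C_1$ and $T\subseteq C_2$ be the joint kernels of $\partial'^*$ and $\partial''^*$. Put
\begin{equation}\label{eq:formula}
(\partial C_1)^p=\partial\partial'T^{p-1}+
\begin{cases}\partial Z^p&\text{if }\ell\ge0,\\ \partial Z^{p-1}&\text{if }\ell<0.\end{cases}
\end{equation}
\begin{enumerate}
\item[(a)] If $\partial C_1=C_0$, then \eqref{eq:formula} polarizes $C_0$ and makes $C$ a K\"ahler complex.
\item[(b)] If $C$ is a K\"ahler complex, then its grading on $\partial C_1=\cH_0^\perp$ is given by \eqref{eq:formula}. Each eigenvalue of $\square$ on $\partial C_1$ is $|\ell|$ or an eigenvalue of $\square$ on $C_2$. If $\ell=0$, then $\cH_1=Z$.
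\item[(c)] In case (b), suppose that the $C_i$ with $i\ge1$ have a second orthogonal grading, compatible with $p$, for which $\partial'$ and $\partial''$ have degrees $k'$ and $k''$. Then $\partial C_1$ has such a grading as well, with $\partial'$ and $\partial''$ of the same degrees on $C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{eq:formula} is defined over $\K$, so we may assume that $\K_0$ is real closed. The first group of identities in \eqref{eq:K} holds on $C_3$, and the others hold on $C_2$. Thus on $T$ we have
\[
\partial'^*\partial''=\partial''^*\partial'=0,\qquad \partial'^*\partial'-\partial''^*\partial''=\ell.
\]
The operator $\partial'^*\partial'$ preserves $T$, because $\partial'^{*2}=0$ and $\partial''^*\partial'^*\partial'=-\partial'^*\partial''^*\partial'=0$ on $T$. Choose a homogeneous orthonormal eigenbasis of $T$. For a basis vector $v$, write
\[
\partial'^*\partial'v=av,\qquad \partial''^*\partial''v=bv,\qquad a,b\ge0,\quad a-b=\ell.
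\]
Let $E_v$ be the span of $\partial'v$ and $\partial''v$, and put $N=\partial'\partial''C_3$. Since $C_2=T+\partial'C_3+\partial''C_3$, we get a decomposition into graded subspaces
\[
C_1=Z\oplus N\oplus\bigoplus_vE_v.
\]
It is orthogonal. For example, $(\partial'\partial''w,\partial'v)=a(\partial''w,v)=0$ for $w\in C_3$.

The operator $\beta=\delta\partial=\ell-\partial\delta$ on $C_1$ satisfies $B(\partial w,\partial w')=B(\beta w,w')$. It acts on $Z$ by $\ell$. It kills $N$, since $N=\partial\partial''C_3$. On $E_v$ it is given by
\[
\beta\partial'v=-\beta\partial''v=-b\,\partial'v-a\,\partial''v.
\]
Hence the spaces $\partial Z^p$ and $\partial E_v$ are mutually $B$-orthogonal. The space $\partial E_v$ is spanned by $w_v=\partial\partial'v=-\partial\partial''v$. For $z\in Z^p$ and $v\in T^p$ we find
\[
B(\partial z,\partial z)=(-1)^p\ell\,(z,z),\qquad B(w_v,w_v)=(-1)^{p+1}ab.
\]

(a) When $\ell=0$ the space $\partial Z$ is orthogonal to all of $C_0$, so it vanishes. The same holds for $w_v$ when $ab=0$. The remaining signs show that \eqref{eq:formula} is a polarization. On each summand of $C_1$, the map $\partial$ raises $p$ by $0$ or $1$.

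(b) Now \eqref{eq:K} holds everywhere. The vector $w_v=\partial''\partial'v$ has degree $p+1$, and $\square w_v=(a+b)w_v$. For $z\in Z$ we have
\[
\square'\partial''z=\partial'\partial'^*\partial''z=-\partial'\partial''\partial'^*z=0,
\]
so $\square''\partial''z=-\ell\,\partial''z$. By positivity, $\partial''z=0$ if $\ell\ge0$. In the same way, $\partial'z=0$ if $\ell\le0$. Thus $\square z=|\ell|z$, and (b) follows.

(c) Choose the vectors $v$, and an orthogonal basis of vectors $z$ of $Z$, homogeneous for both gradings. Give $w_v$ the degree $\deg v+k'+k''$. Give $\partial z$ the degree $\deg z+k'$ if $\ell>0$, and $\deg z+k''$ if $\ell<0$.
\end{proof}

\subsection{Simple modules}

\begin{defn}
A \emph{Hodge decomposition} of a graded module $M$ with a contravariant form is a polarization $M_d=\bigoplus_pM_d^p$ of each graded piece by $W$-submodules, such that $\frh^*M_d^p\subseteq M_{d+1}^p\oplus M_{d+1}^{p+1}$. Its character is
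\[
\ch_{q,t}M=\sum_{d,p}q^{d-p}t^p\,[M_d^p].
\]
\end{defn}

At $q=t$ this is the graded character. We grade $C(M)$ by the value of $p$ on the factor $M$. In the situation of Lemma \ref{lem:lap}, each isotypic part of fixed total degree is then a K\"ahler complex.

\begin{prop}\label{prop:hodge}
For every $\hbar\in\K_0$, the module $L(\lambda)$ has a Hodge decomposition with $\lambda=L(\lambda)_0^0$.
\end{prop}

\begin{proof}
Suppose that it has been constructed in degrees less than $d$, where $d>0$. Each isotypic part of $C(L(\lambda))$ of total degree $d$ satisfies the hypotheses of Lemma \ref{lem:ext}(a). So \eqref{eq:formula} polarizes $L(\lambda)_d$ by $W$-submodules. The condition on $\partial\colon C_1\to C_0$ is the required condition on the action of $\frh^*$.
\end{proof}

We always give $L(\lambda)$ this decomposition. By \eqref{eq:formula} it has $0\le p\le d$.

\begin{prop}\label{prop:ss}
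Let $\hbar=0$. Let $M$ be a graded module that is bounded below, on which $\eu$ acts by a scalar, and which has a Hodge decomposition. Then $M$ is an orthogonal direct sum of modules $L(\mu)$, with $d$ and $p$ shifted.
\end{prop}

\begin{proof}
Let $e$ be the lowest degree of $M$. Choose an irreducible $\mu\subseteq M_e^p$, and let $M'$ be the submodule that it generates. We claim that each $M'_d$ is graded by $p$.

Assume this in degrees less than $d$. In total degree $d$, the spaces $C_i(M')$ with $i\ge1$ are then preserved by $\partial'$, $\partial''$ and their adjoints. Their subspaces $Z$ and $T$ lie in those of $C(M)$. By Lemma \ref{lem:ext}(b), the space $M'_d=\partial C_1(M')$ is graded, and its grading is given by \eqref{eq:formula}.

It follows that $M'$ is nondegenerate. So it is a shift of $L(\mu)$, with the shifted Hodge decomposition. Its orthogonal complement is again a submodule with a Hodge decomposition, and we repeat the argument.
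\end{proof}

\subsection{Triangularity}\label{sec:tri}

Let $\hbar=0$. We give $M_e^p\otimes\bigwedge^i\frh^*$ the weight $q^{e-p}t^p$, and write $[\;\cdot:\mu]_{q,t}$ for the weighted multiplicity of $\mu$.

\begin{defn}
The matrix $\sP(u)=\sP(q,t;u)$ has the entries
\[
\sP_{\mu\lambda}(u)=\sum_{i=0}^n(-u)^i\,[\cH_i(L(\lambda)):\mu]_{q,t}\in\Z[q,t,u].
\]
\end{defn}

By Lemma \ref{lem:harm}, $\cH_i$ computes both $H_i$ and $\Ext^i$. We have $\sP(0)=1$, and $\sP_{\mu\lambda}=0$ unless $c_\mu=c_\lambda$.

Order $\Irr(W)$ by increasing $c_\mu$, and cut matrices into blocks according to the value of $c_\mu$. Let $\Phi$ be the matrix with columns $\ch_{q,t}L(\lambda)$. Let $\Theta(u)$ be the matrix of multiplication by $\sum_i(-u)^i[\bigwedge^i\frh^*]$. Then \eqref{eq:Omega} reads $\Omega=\Theta(q)\Theta(t)^{-1}$.

Since $\Omega$ is the identity at $q=t=0$, it has a unique factorization
\[
\Omega=U_-\,R\,U_+
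\]
over $\Z[[q,t]]$, with $U_-$ block lower unitriangular, $R$ block diagonal, and $U_+$ block upper unitriangular.

\begin{prop}\label{prop:tri}
We have $R=\sP(q)\sP(t)^{-1}$ and $\Theta(q)\Phi=U_-\sP(q)$.
\end{prop}

\begin{proof}
On $C(L(\lambda))$, the map $\partial'$ lowers $i$ by one and multiplies the weight by $q$. So the $(\mu,\lambda)$ entry of $\Theta(q)\Phi$ is the weighted Euler characteristic of $\partial'$ on the $\mu$-isotypic part, whose constant is $c_\lambda-c_\mu$. By Lemma \ref{lem:harm}, this entry is $0$ if $c_\mu<c_\lambda$ and $\sP_{\mu\lambda}(q)$ if $c_\mu=c_\lambda$.

The same argument with $\partial''$ shows that $\Theta(t)\Phi$ is block upper triangular with diagonal $\sP(t)$. Now use $\Omega=(\Theta(q)\Phi)(\Theta(t)\Phi)^{-1}$ and the uniqueness of the factorization.
\end{proof}

\begin{rem}
For $W=\mathfrak S_n$ acting on $\C^n$ and $c>0$, the matrix $\Omega$ is the Gram matrix of the Schur functions for Macdonald's scalar product. The function $c_\lambda$ increases strictly along the dominance order. Hence $R$ is diagonal, and by \cite[VI.6.19]{Mac} its entries are
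\[
\prod_{s\in\lambda}\frac{1-q^{a(s)+1}t^{l(s)}}{1-q^{a(s)}t^{l(s)+1}}.
\]
\end{rem}

\section{Passing to the classical limit}

\subsection{Degeneration of Hodge decompositions}

The Verma module over $F$ is simple, and $\R((\hbar))$ has the two orderings $\hbar>0$ and $\hbar<0$. So Proposition \ref{prop:hodge} gives it two Hodge decompositions, whose degrees we call $p^+$ and $p^-$.

In either ordering, a positive element of $\R((\hbar))$ is a square in the corresponding fixed field in $K$. Hence for each sign the graded pieces have homogeneous orthonormal bases over $K$. The $O$-span of such a basis is the \emph{unit lattice} $\{v\mid(v,v)\in O\}$. It is self-dual and graded, and its reduction modulo $\sigma$ is a polarized space.

\begin{thm}\label{thm:limit}
The following hold for every $d\ge0$.
\begin{enumerate}
\item[(a)] For both signs, the unit lattice of $\Delta_{K,d}$ is the Jantzen lattice.
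\item[(b)] The induced gradings $p^\pm$ preserve each layer $\gr^j\Delta_d$, and $p^-=p^++j$ on that layer.
\item[(c)] If $d>0$, then in total degree $d$ the connecting maps
\[
D_+\colon H_i(\gr^j\Delta)\longrightarrow H_{i-1}(\gr^{j+1}\Delta)
\]
form an exact complex. On harmonic representatives they preserve $p^+$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=0$ is clear. Let $d>0$, and assume (a) and (b) in lower degrees. Fix $\mu\in\Irr(W)$. Let $C_{i,A}$ be the $\mu$-isotypic part of $C_i(\Delta_A)$ of total degree $d$, and let $\Lambda_i$ be its Jantzen lattice. The constant of this complex is $\ell=\hbar d+c_\lambda-c_\mu$.

For $i\ge1$, the lattice $\Lambda_i$ is the unit lattice for both signs. Its reduction $\bar C_i$ has compatible orthogonal gradings $j$, $p^+$ and $p^-=p^++j$. By \eqref{eq:signs}, the two inner products on $\bar C_i$ coincide. Steps 1, 2 and 4--6 below are carried out for each sign separately.

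\smallskip
\emph{Step 1: reduction modulo $\sigma$.} Let $\Lambda'_0$ be the unit lattice of $C_{0,K}$, and put $\Lambda'=\Lambda'_0\oplus\Lambda_1\oplus\Lambda_2\oplus\cdots$. The operators $\partial'$, $\partial''$ and their adjoints are integral between the $\Lambda_i$ with $i\ge1$. By Lemma \ref{lem:ext}(b), the eigenvalues of $\square$ on $C_{0,K}$ are then bounded by a real number. Since
\[
(\square v,v)=\|\partial'^*v\|^2+\|\partial''^*v\|^2\qquad(v\in C_{0,K}),
\]
all four operators preserve $\Lambda'$.

So $\bar C=\Lambda'/\sigma\Lambda'$ is a K\"ahler complex over $\C$ with constant $c_\lambda-c_\mu$. Let $\cH$ be its harmonic space. On $\bar C_i$ with $i\ge2$, the map $\bar\partial$ preserves $j$. Its components $\bar\partial'$ and $\bar\partial''$ are therefore the same for both signs. Using Lemma \ref{lem:ext}(b) for $i=1$, we see that $\cH_i$ is independent of the sign and graded by $j$ for all $i\ge1$.

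\smallskip
\emph{Step 2: a second K\"ahler complex.} If $c_\mu\ne c_\lambda$, then $\cH=0$, and the statements about $\cH$ below are vacuous. Suppose that $c_\mu=c_\lambda$.

By Hensel's lemma, $\Lambda'=\Lambda^s\oplus\Lambda^b$, where $\square$ is nilpotent modulo $\sigma$ on $\Lambda^s$ and invertible on $\Lambda^b$. The summands are orthogonal, graded, and stable under the four operators. The reduction of $\Lambda^s$ is $\cH$, so these operators are divisible by $\sigma$ on $\Lambda^s$.

Divide them by $\sigma$ for the sign $+$, and by $\sqrt{-1}\sigma$ for the sign $-$, and reduce modulo $\sigma$. This makes $\cH$ a K\"ahler complex with constant $\pm d\neq0$. Up to a nonzero scalar, its differential is
\begin{equation}\label{eq:bock}
Dv=\operatorname{pr}_{\cH}\big(\sigma^{-1}\partial\tilde v\bmod\sigma\big),
\end{equation}
where $\tilde v\in\Lambda'$ lifts $v$. Any lift may be used, since the image of $\bar\partial$ is orthogonal to $\cH$. We write $D=D'+D''$.

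\smallskip
\emph{Step 3: comparing the two signs.} On $\cH_i$ with $i\ge2$, formula \eqref{eq:bock} does not depend on the sign. By \eqref{eq:first} we have $D=D_++D_-$ there, where $D_\pm$ changes $j$ by $\pm1$.

By Step 2, every homogeneous component of $D$ raises $p^+$ by $0$ or $1$, and also raises $p^-=p^++j$ by $0$ or $1$. This forces $D_+$ to raise $(p^+,p^-)$ by $(0,1)$, and $D_-$ to raise it by $(1,0)$. So on $\cH_i$ with $i\ge2$,
\begin{equation}\label{eq:pure}
(D',D'')=(D_+,D_-)\text{ for the sign }+,\qquad (D',D'')=(D_-,D_+)\text{ for the sign }-.
\end{equation}

\smallskip
\emph{Step 4: a grading on $\bar C_0$.} We have $\bar C_0=\bar\partial\bar C_1\oplus\cH_0$ and $\cH_0=D\cH_1$. Apply Lemma \ref{lem:ext}(c) first to $\bar C$ and then to $\cH$. We obtain an orthogonal grading $\bar C_0=\bigoplus_j\bar C_0^j$, compatible with $p$, for which $\bar\partial$ preserves $j$ and \eqref{eq:pure} also holds on $\cH_1$.

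The constant of $\cH$ is $d$ for the sign $+$ and $-d$ for the sign $-$. In both cases, Lemma \ref{lem:harm} shows that $D_+$ is exact.

\smallskip
\emph{Step 5: an inclusion.} Let $G_j\subseteq\bar C_0$ be the image of $\Lambda'_0\cap\sigma^{-j}C_{0,O}$. We claim that $\bar C_0^{\le j}\subseteq G_j$. The corresponding subspace of $\bar C_1$ is $\bar C_1^{\le j}$, and $\partial$ preserves the lattices $C_{i,O}$. So $G_j$ contains $\bar\partial\bar C_1^{\le j}$.

It remains to treat $\cH_0^j=D_+\cH_1^{j-1}$, which we do by induction on $j$. Take $z\in\cH_1^{j-1}$, and lift it to $\tilde z\in\Lambda_1\cap\sigma^{1-j}C_{1,O}$. The reduction $g$ of $\sigma^{-1}\partial\tilde z$ lies in $G_j$. By \eqref{eq:bock},
\[
g=D_+z+D_-z+g'\qquad\text{with }g'\in\bar\partial\bar C_1.
\]
Since $\delta$ also preserves the lattices $C_{i,O}$, we have $\bar\delta g'=\bar\delta g\in\bar C_1^{\le j}$. The map $\bar\delta$ preserves $j$ and is injective on $\cH_0^\perp$. Hence $g'\in\bar\partial\bar C_1^{\le j}\subseteq G_j$. The vector $D_-z$ has degree $j-2$, so it lies in $G_j$ by induction. Thus $D_+z\in G_j$, and the claim follows.

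\smallskip
\emph{Step 6: a count of lengths.} The complex $C_O$ is exact and is contained in $\Lambda'$. So
\[
\sum_i(-1)^i\operatorname{length}(\Lambda'_i/C_{i,O})=\sum_i(-1)^i\operatorname{length}H_i(\Lambda',\partial),
\]
where $\Lambda'_i=\Lambda_i$ for $i\ge1$. The summand $\Lambda^b$ is exact. On $\Lambda^s$, the map $\partial$ is $\sigma$ times a differential with exact reduction. Hence $H_i(\Lambda',\partial)$ has length $r_i=\operatorname{rank}(D\colon\cH_{i+1}\to\cH_i)$.

For a space $V$ graded by $j$, put $m(V)=\sum_jj\dim V^j$. The differential $\bar\partial$ is exact on $\cH^\perp$ and preserves $j$. The differential $D_+$ is exact on $\cH$ and raises $j$ by one. It has the same ranks as $D$, since both are exact. Therefore
\[
\sum_i(-1)^im(\bar C_i)=\sum_i(-1)^im(\cH_i)=\sum_i(-1)^ir_i.
\]
For $i\ge1$, the length of $\Lambda_i/C_{i,O}$ is $m(\bar C_i)$. The same must then hold for $i=0$. Since $G_{-1}=0$, Step 5 shows that $\bar C_0$ has no negative degrees, and this equality reads
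\[
\sum_{j\ge0}\codim G_j=\sum_{j\ge0}\codim\bar C_0^{\le j}.
\]
Together with Step 5, this gives $G_j=\bar C_0^{\le j}$.

These spaces are graded by $p$, hence nondegenerate. By Lemma \ref{lem:recog}, $\Lambda'_0$ is the Jantzen lattice, and the grading of Step 4 is the grading by Jantzen layers. This proves (a) and the first half of (b).

\smallskip
\emph{Step 7: conclusion.} The spaces $\bar\partial\bar C_1$ and $\cH_0=\ker\bar\delta$, and the maps $D_\pm$, are now known to be the same for both signs. On $\bar\partial\bar C_1$, both gradings $p^\pm$ are given by \eqref{eq:formula} with the same constant $c_\lambda-c_\mu$. So the relation $p^-=p^++j$ is inherited from $\bar C_1$ and $\bar C_2$. On $\cH_0$ it follows from \eqref{eq:pure}, because $D_+$ is surjective and raises $(p^+,p^-,j)$ by $(0,1,1)$. This proves (b).

Finally, by \eqref{eq:first} and \eqref{eq:bock}, $D_+$ is induced by the part of $\partial$ that maps each layer to the next. So it is the connecting map, and (c) follows from Step 4.
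\end{proof}

\subsection{The main theorem}

Let $\hbar=0$. By Theorem \ref{thm:limit}, the grading $p^+$ is a Hodge decomposition of $\gr^j\Delta(\lambda)$. By Proposition \ref{prop:ss}, we can therefore write
\[
\ch_{q,t}\gr^j\Delta(\lambda)=q^j\sum_\mu\sQ^j_{\mu\lambda}(q,t)\,\ch_{q,t}L(\mu),
\]
where $q^j\sQ^j_{\mu\lambda}$ counts the shifted summands $L(\mu)$. Put $\sQ(u)=\sum_ju^j\sQ^j$. The \emph{radical} of a graded module is the intersection of the kernels of its graded maps to graded simple modules.

\begin{thm}\label{thm:main}
Let $W$ be a complex reflection group and let $c$ be real.
\begin{enumerate}
\item The layers $\gr^j\Delta(\lambda)$ are semisimple of finite length, and $\Delta^{j+1}$ is the radical of $\Delta^j$.
\item We have $\sP(u)\sQ(u)=1$, and $\sQ^j_{\mu\lambda}\in\N[q,t]$.
\item We have $\sP(q)\sP(t)^{-1}=R$ and $\Phi=\Theta(q)^{-1}U_-\sP(q)$.
\end{enumerate}
In particular, if $d_1,\dots,d_n$ are the degrees of $W$, then the graded characters and the graded decomposition numbers are
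\begin{align*}
\ch L(\lambda)&=\sum_\mu\sP_{\mu\lambda}(t,t;t)\,\ch\Delta(\mu),\\
[M(\lambda):L(\mu)]^{\mathrm{gr}}&=\sQ_{\mu\lambda}(t,t;t)\prod_{k=1}^n(1-t^{d_k}).
\end{align*}
\end{thm}

\begin{proof}
Part (3) is Proposition \ref{prop:tri}, and semisimplicity was noted above.

For (2), the $(\nu,\lambda)$ entry of $\sP(u)\sQ(u)$ is
\[
\sum_{i,j}(-1)^iu^{i+j}q^{-j}\,[\cH_i(\gr^j\Delta(\lambda)):\nu]_{q,t}.
\]
This sum has finitely many terms in each total degree. The map $D_+$ lowers $i$ by one, raises $j$ by one, and multiplies the weight by $q$. By Theorem \ref{thm:limit}(c), all terms of positive total degree cancel, and $\delta_{\nu\lambda}$ remains. Since $\sP$ is polynomial and $\sP(0)=1$, each coefficient $\sQ^j$ of its inverse is polynomial in $q$ and $t$. In particular the layers have finite length.

By semisimplicity, the radical of $\Delta^j$ is contained in $\Delta^{j+1}$. Suppose that a graded map $\varphi\colon\Delta^j\to L$ to a simple module is nonzero on $\Delta^{j+1}$. As $L$ is finite-dimensional, there is a largest $k\ge j+1$ with $\varphi(\Delta^k)\ne0$. The composite
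\[
H_0(\gr^k\Delta)\longrightarrow H_0(\Delta^{k-1}/\Delta^{k+1})\longrightarrow H_0(L)\ne0
\]
is then surjective. But $\gr^k\Delta$ lives in positive degrees, so the connecting map $H_1(\gr^{k-1}\Delta)\to H_0(\gr^k\Delta)$ is surjective by Theorem \ref{thm:limit}(c). The first arrow is therefore zero, a contradiction. This proves (1).

The formula for $\ch L(\lambda)$ is the Euler characteristic of $C(L(\lambda))$. The last formula holds because $\Delta(\lambda)$ is free over the central subalgebra $\C[\frh]^W$.
\end{proof}

\subsection{Two consequences}

Let $\sP_{\mathcal F}$ and $R_{\mathcal F}$ be the diagonal blocks belonging to a level set $\mathcal F$ of the function $\mu\mapsto c_\mu$.

\begin{cor}\label{cor:hook}
Up to sign, $\det\sP_{\mathcal F}$ is a product of cyclotomic polynomials evaluated at monomials $u^jq^at^l$ with $j\ge1$ and $a,l\ge0$. Consequently $\det R_{\mathcal F}$ is the quotient of the values of this product at $u=q$ and $u=t$.
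\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(2), there is a constant $\kappa$ such that $\sQ^j$ has degree at most $\kappa j$ in $q,t$. So every summand of $\gr^j\Delta(\lambda)$ begins in degree at most $(\kappa+1)j$. Since $\dim\Delta(\lambda)_d$ grows polynomially in $d$, the entries of $\sQ^j(1,1)$ grow at most polynomially in $j$.

The coefficients of $\sQ$ are nonnegative, so $\sQ(u)$ converges for $|q|=|t|=1$ and $|u|<1$. Hence $\det\sP_{\mathcal F}$ has no zeros in that region. It equals $1$ at $u=0$, so by Jensen's formula its Mahler measure is $1$.

By Boyd's theorem \cite{Boy}, an integer polynomial of Mahler measure $1$ is, up to sign, a monomial times a product of cyclotomic polynomials in Laurent monomials. Each polynomial factor of $\det\sP_{\mathcal F}$ equals $\pm1$ at $u=0$, which gives the conditions on the exponents.
\end{proof}

\begin{cor}\label{cor:alg}
Suppose that the entries of $\sP_{\mathcal F}$ lie in $\Z[qt,u]$. Then $\sP_{\mathcal F}$ is determined recursively by $R_{\mathcal F}$. Hence the characters of the $L(\lambda)$ and the radical layers of the $\Delta(\lambda)$, for $\lambda\in\mathcal F$, are determined by $c$ and the character table of $W$.
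\end{cor}

\begin{proof}
Drop $\mathcal F$ from the notation, and let a subscript denote the degree in $q,t$. The equation $\sP(q)=R\,\sP(t)$ gives
\[
\sP(q)_d-\sP(t)_d=\sum_{e<d}R_{d-e}\,\sP(t)_e.
\]
For $d>0$, the monomials of $\sP(q)_d$ have larger degree in $q$ than in $t$, and the reverse holds for $\sP(t)_d$. So the right side determines both terms. A monomial $q^{a+i}t^a$ of $\sP(q)$ can only come from $(qt)^au^i$, so we recover $\sP(u)$.
\end{proof}

The hypothesis of Corollary \ref{cor:alg} does not always hold. For $c>0$ and $W$ a Coxeter group, the module $L(\mathrm{triv})$ is the coinvariant algebra. By \eqref{eq:formula} it is concentrated in $p=0$, and $\sP_{\mathrm{triv},\mathrm{triv}}=\prod_k(1-uq^{d_k-1})$. In general, $R$ does not change if a multiple of $(u-q)(u-t)$ is added to $\sP(u)$. Controlling these terms is what remains to be done in order to turn Theorem \ref{thm:main} into an algorithm for all blocks.

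\subsection{Type $B_2$ example}

Let $W=C_2\wr\mathfrak S_2$ and $c=1$. This is the special parameter tabulated in \cite{MT}. The level set $c_\mu=0$ consists of the reflection representation $\frh$ and the two linear characters $\varepsilon_1=((1,1),\emptyset)$ and $\varepsilon_2=(\emptyset,(2))$. By that table and \eqref{eq:formula}, we have $L(\varepsilon_i)=\varepsilon_i$ and
\[
\ch_{q,t}L(\frh)=[\frh]+q\,[\mathrm{sgn}]+t\,[\mathrm{triv}]+qt\,[\frh].
\]
In the order $\varepsilon_1,\varepsilon_2,\frh$, the Koszul complexes give
\[
\sP_{\mathcal F}(u)=\begin{pmatrix}
1&u^2&-u(1+qt)\\
u^2&1&-u(1+qt)\\
-u&-u&1+qtu^2
\end{pmatrix},\qquad
\det\sP_{\mathcal F}=(1-u^2)^2(1-qtu^2).
\]
This block satisfies the hypothesis of Corollary \ref{cor:alg}. Inverting the matrix, we find that the radical layers of $\Delta(\frh)$ are described by
\[
\sQ_{\varepsilon_i,\frh}=\frac{u(1+qt)}{(1-u^2)(1-qtu^2)},\qquad
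\sQ_{\frh,\frh}=\frac{1+u^2}{(1-u^2)(1-qtu^2)}.
\]
For instance, the first layer below the head contains each $L(\varepsilon_i)$ once in degree $1$ and once in degree $3$. Setting $q=t=u$ and multiplying by $(1-t^2)(1-t^4)$ gives
\[
[M(\frh)]=(1+t^2)\,[L(\frh)]+(t+t^3)\big([L(\varepsilon_1)]+[L(\varepsilon_2)]\big),
\]
in agreement with the tables of \cite{MT}.

\begin{thebibliography}{Boy81}

\bibitem[BB93]{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16, Part 1 (1993), 1--50.

\bibitem[Bel14]{Bel} G. Bellamy, \emph{Endomorphisms of Verma modules for rational Cherednik algebras}, Transform. Groups 19 (2014).

\bibitem[BT18]{BT} G. Bellamy and U. Thiel, \emph{Highest weight theory for finite-dimensional graded algebras with triangular decomposition}, Adv. Math. 330 (2018).

\bibitem[Boy81]{Boy} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory 13 (1981), 116--121.

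\bibitem[Ciu16]{Ciu} D. Ciubotaru, \emph{Dirac cohomology for symplectic reflection algebras}, Selecta Math. 22 (2016).

\bibitem[DV]{DV} D. Davis and K. Vilonen, \emph{Mixed Hodge modules and real groups}, arXiv:2202.08797.

\bibitem[DO03]{DO} C. F. Dunkl and E. M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003), 70--108.

\bibitem[EG02]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[Gor03]{Gor} I. Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. 35 (2003), 321--336.

\bibitem[Gri14]{Gri} S. Griffeth, \emph{Macdonald polynomials as characters of Cherednik algebra modules}, Math. Proc. Cambridge Philos. Soc. (2014).

\bibitem[Jan79]{Jan} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

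\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MT21]{MT} D. Mathi\"a and U. Thiel, \emph{Wreath Macdonald polynomials at $q=t$ as characters of rational Cherednik algebras}, arXiv preprint, December 2021.

\bibitem[Sch73]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem[SV11]{SV} W. Schmid and K. Vilonen, \emph{Hodge theory and unitary representations of reductive Lie groups}, in: Frontiers of Mathematical Sciences, International Press, 2011.

\bibitem[Sho01]{Sho} T. Shoji, \emph{Green functions associated to complex reflection groups}, J. Algebra 245 (2001), 650--694.

\bibitem[Sim92]{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[Thi15]{Thi} U. Thiel, \emph{CHAMP: a Cherednik algebra Magma package}, LMS J. Comput. Math. 18 (2015), 266--307.

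\bibitem[Wil16]{Wil} G. Williamson, \emph{Local Hodge theory of Soergel bimodules}, Acta Math. 217 (2016), 341--404.

\end{thebibliography}

\end{document}
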